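\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\newenvironment{parts}{\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2em]}{\end{enumerate}}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\mm}{\mathbf m}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}

\begin{document}
\title{Limit Theorems for Wordle with Repeated Letters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A secret word is a uniform arrangement of $n$ letters with known multiplicities $m_1,\ldots,m_n$.
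After each guess, the player learns which positions are correct.
We determine the asymptotic law of the number $T$ of guesses under optimal play, uniformly over all multiplicities.
Let $Y$ be a sum of independent $\mathrm{Beta}(m_j,1)$ variables.
The Kolmogorov distance between $T$ and $\lceil Y\rceil$ is polynomially small in $n$, and $\E T=\sum_jm_j/(m_j+1)+O(\log^2n)$.
We also treat Wordle with the usual three colors and a uniform secret from the complete dictionary.
With $n$ letters and $n$ positions, the optimal mean is $n/e+O(\log^2n)$, and the fluctuations are Gaussian.
The lower bounds follow from a mixed volume inequality that is valid for every strategy.
The upper bounds come from a load balancing problem with independent thresholds.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}\label{sec:intro}

Consider a secret word of length $N$ over the alphabet $[n]=\{1,\ldots,n\}$.
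Letter $j$ occurs $m_j\geq1$ times.
The player knows the \emph{composition} $\mm=(m_1,\ldots,m_n)$, and all arrangements are equally likely.
A guess is an arbitrary word of length $N$.
After each guess, the player is told which positions are correct.
The game ends when the guess equals the secret.
A strategy is \emph{optimal} if it minimizes the expected number of guesses.

Trying one letter per round, and keeping the correct positions, takes at most $n$ guesses.
Repeating a guess is useless, so optimal strategies exist.
Fix any one of them and let $T_\mm$ be its number of guesses.
We ask for the mean and the law of $T_\mm$ when $n$ is large, with no restriction on the multiplicities.
Two versions of Wordle lead to this question.

\smallskip\textbf{Permutation Wordle.}
Kutin and Smithline~\cite{KS24} introduced the game with $m_1=\cdots=m_n=1$.
Kutin, Smithline and Vatter~\cite{KSV26} recently solved it.
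Cycling the misplaced letters is optimal and takes $(n+1)/2$ guesses on average.
Both the strategy and the proof of optimality use that the letters are distinct.

\smallskip\textbf{The complete dictionary.}
Li and Zhu~\cite{LZ22} studied Wordle with green, yellow and gray feedback when every word in $[n]^N$ is allowed.
For $N\geq n$, they showed that $n$ guesses are needed in the worst case.
A typical word of this length has many repeated letters.
The average case therefore depends on the game above, with unequal multiplicities.

\smallskip
To our knowledge, even the leading term of the optimal mean was unknown for the complete dictionary with $N=n$, and for words with two copies of each letter.
We find the mean and the limit law for every composition.
In effect, letter $j$ costs an independent $\mathrm{Beta}(m_j,1)$ fraction of a guess, and the total is rounded up.
No strategy does better, and optimal play achieves this law asymptotically.
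The average case for the complete dictionary follows.

\subsection{Main results}\label{ssec:main}
Let $B_1,\ldots,B_n$ be independent, with $\pr(B_j\leq x)=x^{m_j}$ for $0\leq x\leq1$.
Define
\[
Y=Y_\mm:=\sum_{j=1}^nB_j,\quad
\mu:=\E Y=\sum_{j=1}^n\frac{m_j}{m_j+1},\quad
\sigma^2:=\var Y=\sum_{j=1}^n\frac{m_j}{(m_j+1)^2(m_j+2)}.
\]
All constants $C$ are absolute.
We begin with the expected number of guesses.

\begin{thm}[Optimal mean]\label{thm:mean}
The following hold for every composition $\mm$.
\begin{parts}
\item We have
\[
\mu\leq\E\lceil Y\rceil\leq\E T_\mm\leq\mu+C\log^2(2n).
\]
If $\max_jm_j\leq2\min_jm_j$, the last term can be replaced by $C\log(2n)$.
\item If $\sigma\leq n^{1/100}$, then $\E T_\mm\leq\E\lceil Y\rceil+Cn^{-1/200}$.
\end{parts}
\end{thm}

The next theorem identifies the distribution.
It includes the compositions for which $\sigma$ stays bounded or tends to zero.

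\begin{thm}[Limit law]\label{thm:law}
For every composition $\mm$,
\[
\sup_{r\in\mathbb Z}\bigl|\pr(T_\mm\leq r)-\pr(\lceil Y\rceil\leq r)\bigr|\leq Cn^{-1/250}.
\]
In particular, $(T_\mm-\mu)/\sigma\Rightarrow\mathrm N(0,1)$ along every sequence of compositions with $\sigma\to\infty$.
\end{thm}

The lower bounds in both theorems come from an inequality with no error term.

\begin{thm}[Comparison for all strategies]\label{thm:comparison}
Let $T$ be the number of guesses of any strategy, possibly randomized.
Then, for every integer $r$,
\[
\pr(T\leq r)\leq\pr(B_1+\cdots+B_n\leq r).
\]
\end{thm}

Thus an optimal strategy also maximizes the probability of winning within $r$ guesses, for all $r$ at once, up to an error $Cn^{-1/250}$.
For equal multiplicities, the behavior changes at $m\asymp\sqrt n$ and at $m\sim n$.

\begin{cor}[Equal multiplicities]\label{cor:equal}
Let $m_1=\cdots=m_n=m$, where $m$ may depend on $n$, and let $n\to\infty$.
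Then
\begin{equation}\label{eq:equal}
\sup_{r\in\mathbb Z}\bigl|\pr(T_\mm\leq r)-\Phi((r-\mu)/\sigma)\bigr|\leq Cn^{-1/250}.
\end{equation}
\begin{parts}
\item If $m=o(\sqrt n)$, then $(T_\mm-\mu)/\sigma\Rightarrow\mathrm N(0,1)$.
\item If $m/\sqrt n\to\infty$, then $T_\mm$ is concentrated on at most two consecutive integers.
\item If $(m-n)/\sqrt n\to x\in\mathbb R$, then $\pr(T_\mm<n)\to\Phi(-x)$.
\end{parts}
\end{cor}

Now let the secret be uniform on $[n]^N$, with its composition unknown.
Correct positions are colored green.
If letter $j$ has $a$ unmatched copies in the secret and $a'$ in the guess, the first $\min(a,a')$ of the latter are yellow.
All other positions are gray.
Let $W_{n,N}$ be the number of guesses of an optimal strategy in this game.

\begin{thm}[Complete dictionary]\label{thm:dict}
Define
\[
\mu_{n,N}:=n-\frac{n^2}{N+1}\Bigl(1-\bigl(1-\tfrac1n\bigr)^{N+1}\Bigr).
\]
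For all $n,N\geq1$, we have $0\leq\E W_{n,N}-\mu_{n,N}\leq C(\log^2(2n)+n/N)$.
If $n\to\infty$ and $N/n\to\lambda\in(0,\infty)$, then
\[
\frac{W_{n,N}-\mu_{n,N}}{\sqrt n}\Rightarrow\mathrm N(0,s_\lambda^2),\qquad
s_\lambda^2:=\frac{1-2\lambda e^{-\lambda}-e^{-2\lambda}}{\lambda^2}-\frac{(1-(1+\lambda)e^{-\lambda})^2}{\lambda^3}.
\]
In particular, $\E W_{n,n}=n/e+O(\log^2n)$ and $s_1^2=(2e-5)/e^2$.
\end{thm}

\begin{rem}
Guesses are arbitrary words, as in~\cite{KSV26,LZ22}.
Our upper bounds use this freedom, and do not cover the variant in which each guess must have composition $\mm$.
The powers of $n$ are not optimized.
We do not decide whether $\E T_\mm-\mu$ is bounded.
\end{rem}

\subsection{Heuristics and idea of the proof}\label{ssec:idea}
The argument has three ingredients.

\smallskip\noindent i.~\textbf{Skipped tests.}
Give each position an independent uniform mark in $[0,1)$.
Search for letter $j$ by sweeping through the interval.
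The search can stop at the last of its $m_j$ copies.
The swept part then has length distributed as $B_j$, and the rest is skipped.
One guess supplies total length one.
So $\lceil Y\rceil$ guesses should suffice if no position is idle and no search runs past its last copy.

\smallskip\noindent ii.~\textbf{Mixed volumes.}
A general strategy need not resemble a sweep.
To bound it, we attach a polytope to each position.
The polytope records the untried letters and the number of rounds left.
It contains the Minkowski sum of the two polytopes that can follow a guess.
The mixed volume of the $N$ polytopes therefore bounds the number of secrets that can be found in time.
Its initial value is proportional to $\pr(Y\leq r)$.

\smallskip\noindent iii.~\textbf{Load balancing.}
The slowest position decides when the game ends, so the skipped sets must be spread evenly.
For comparable multiplicities, random orders of the letters achieve this up to $O(\log n)$ rounds.
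That error is too large when $\sigma$ is small.
In that case we place later skipped sets where earlier ones are scarce.
With high probability, the final workloads of any two points differ by at most one.

\subsection{Related literature}\label{ssec:lit}
Li and Zhu~\cite{LZ22} observed that the yellow tiles give no information once the composition is known.
They also determined the worst case.

\begin{thm}[Li and Zhu~\cite{LZ22}]
For the complete dictionary with $N\geq n$, the best deterministic strategy needs exactly $n$ guesses in the worst case.
\end{thm}

For distinct letters, Kutin and Smithline~\cite{KS24} computed the law of the circular shift strategy and conjectured its optimality.
Hiveley~\cite{Hiv26} obtained partial results.
The conjecture was then proved by the polynomial method.

\begin{thm}[Kutin, Smithline and Vatter~\cite{KSV26}]
Let $m_1=\cdots=m_n=1$.
The largest number of secrets that a strategy can find within $r$ guesses is $\sum_{k<r}A(n,k)$, where $A(n,k)$ is the Eulerian number.
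Circular shift attains it for every $r$.
\end{thm}

The Eulerian numbers are normalized volumes of slabs of the cube~\cite{Sta77}.
Hence Theorem~\ref{thm:comparison} reduces to this bound for distinct letters.
Smithline~\cite{Smi26} extended the optimality theorem to colored permutations using Koszul complexes.
Each letter still occurs once in that game.
Our counting argument is a geometric relative of these algebraic proofs, in the spirit of Bernstein's root count~\cite{Ber75}.
It uses none of their results.

Independent uniform marks are a standard device for decoupling the types in a shuffled deck.
Dey and Manthripragada~\cite{DM26} use them, and a related beta integral, for card guessing with complete feedback.
Lemma~\ref{lem:threshold} is a form of this decoupling for adaptive tests.
The leveling step in Section~\ref{ssec:level} combines continuous versions of McNaughton's wrap-around rule~\cite{McN59} and Ryser's greedy construction~\cite{Rys57}.

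Other rules give rather different problems.
For Mastermind with $n$ colors and $n$ positions, where only counts are reported, Martinsson and Su~\cite{MS24} proved that $\Theta(n)$ guesses are necessary and sufficient.
For an arbitrary dictionary, optimal play in Wordle is NP-hard~\cite{LS22}.

\subsection{Notation}\label{ssec:notation}
We write $\Phi$ for the standard normal distribution function, $\Rightarrow$ for weak convergence, and $x_+=\max(x,0)$.
The value of $C$ may differ between occurrences.
Subsets of $[0,1)$ are finite unions of intervals $[a,a')$, and $|A|$ is the length of such a set.
For a function $f$ on $[0,1)$, put $\av f=\int_0^1f(x)\,dx$.
We set $U_j:=1-B_j$, so that
\[
\pr(U_j\geq u)=(1-u)^{m_j},\qquad 0\leq u\leq1.
\]
For the Chernoff and Bernstein inequalities, see~\cite[Chapter 2]{BLM13}.

The variable $Y$ has a log-concave density $\varphi$, since convolution preserves log-concavity.
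A log-concave density of variance one is at most one~\cite[Lemma 5.5]{LV07}.
Thus
\begin{equation}\label{eq:density}
\varphi\text{ is unimodal and }\varphi\leq1/\sigma.
\end{equation}

\subsection{Organization of the paper}
Theorem~\ref{thm:comparison} is proved in Section~\ref{sec:mixed}.
Section~\ref{sec:random} introduces schedules and analyzes random orders.
Section~\ref{sec:balanced} constructs the schedule for small variance.
Section~\ref{sec:limits} deduces the limit laws and treats the complete dictionary.

\section{Mixed Volumes and Proof of Theorem~\ref{thm:comparison}}\label{sec:mixed}

\subsection{The polytopes}
For nonempty compact convex sets $K_1,\ldots,K_N\subset\mathbb R^N$, the volume of $t_1K_1+\cdots+t_NK_N$ is a polynomial in $t_1,\ldots,t_N\geq0$.
Let $\MV(K_1,\ldots,K_N)$ be its coefficient of $t_1\cdots t_N$.
This mixed volume is nonnegative.
In each argument, it is monotone under inclusion and additive under Minkowski sums.
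Also $\MV(K,\ldots,K)=N!\vol(K)$.
See~\cite[Section 5.1]{Sch14}.

Write $\mathbb R^N=\mathbb R^{m_1}\times\cdots\times\mathbb R^{m_n}$, and let $y_j(x)$ be the sum of the coordinates of $x$ in block $j$.
For $L\subset[n]$ and an integer $r\geq0$, define
\[
P(L,r):=\Bigl\{x\in\mathbb R_{\geq0}^N:\ y_j(x)\leq\mathbf 1_{\{j\in L\}}\text{ for all }j,\quad\sum_jy_j(x)\leq r\Bigr\}.
\]
Then $\Delta_j:=P(\{j\},1)$ is the standard simplex in block $j$.
Directly from the definition,
\begin{equation}\label{eq:inclusion}
\Delta_j+P(L\setminus\{j\},r-1)\subset P(L,r)\qquad\text{for }j\in L,\ r\geq1.
\end{equation}

\begin{lem}\label{lem:volumes}
If the word $a_1\cdots a_N$ has composition $\mm$, then $\MV(\Delta_{a_1},\ldots,\Delta_{a_N})=1$.
Moreover,
\[
N!\vol P([n],r)=\frac{N!}{m_1!\cdots m_n!}\,\pr(Y\leq r).
\]
\end{lem}
\begin{proof}
The set $\sum_it_i\Delta_{a_i}$ is a product of dilated simplices.
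Its volume is
\[
\prod_{j=1}^n\frac1{m_j!}\Bigl(\sum_{i:a_i=j}t_i\Bigr)^{m_j},
\]
in which $t_1\cdots t_N$ has coefficient one.
For the second claim, $y_j$ maps Lebesgue measure on $\mathbb R_{\geq0}^{m_j}$ to the measure with density $y^{m_j-1}/(m_j-1)!$.
On $[0,1]$, this is the density of $B_j$ divided by $m_j!$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:comparison}}
By conditioning, we may assume that the strategy is deterministic.
Call a position \emph{solved} once it has been guessed correctly.
All positions are solved by round $T$.

Fix a history of guesses and feedback.
Each solved position $i$ has a known letter $a_i$.
Each unsolved position $i$ has a set $L_i\subset[n]$ of letters not yet tried there.
For $r\geq0$, put $K_i=\Delta_{a_i}$ in the first case and $K_i=P(L_i,r)$ in the second.
We claim that at most $\MV(K_1,\ldots,K_N)$ secrets produce this history and have all positions solved within $r$ further rounds.

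Let $r=0$.
If such a secret exists, then all positions are already solved.
The secret is unique, and the mixed volume is one by Lemma~\ref{lem:volumes}.

Now let $r\geq1$, and let $g$ be the next guess.
The feedback at a solved position is already determined.
At an unsolved position with $g_i\notin L_i$, the guess is wrong, and $K_i\supset P(L_i,r-1)$.
At an unsolved position with $g_i\in L_i$, equation~\eqref{eq:inclusion} gives
\[
K_i\supset\Delta_{g_i}+P(L_i\setminus\{g_i\},r-1).
\]
The two summands are the polytopes assigned after a correct guess and after a wrong guess.
Use monotonicity, and expand all these sums by additivity.
Then $\MV(K_1,\ldots,K_N)$ is at least the sum of the mixed volumes for all possible next histories, with $r-1$ rounds left.
The claim follows by induction.

For the empty history, every $K_i$ equals $P([n],r)$.
Apply Lemma~\ref{lem:volumes} and divide by the number of secrets.\qed

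\smallskip
The proof also allows guesses containing letters outside $[n]$, since these fall under the case $g_i\notin L_i$.

\section{Random Orders and Proof of Theorem~\ref{thm:mean}(a)}\label{sec:random}

\subsection{Schedules and thresholds}
Give the positions independent uniform marks in $[0,1)$, independently of the secret.
In each round, a \emph{schedule} assigns to every point $x\in[0,1)$ one letter to \emph{test}, or leaves $x$ idle.
A letter is \emph{finished} once it has been tested at the marks of all its copies.
The assignment may depend on auxiliary randomness and on the rounds in which letters have finished so far.
It depends on nothing else.
Our schedules finish every letter within a bounded number of rounds.
Let $D$ be the round in which the last letter finishes.

A schedule defines a strategy.
An unsolved position guesses the letter tested at its mark, or any letter if the mark is idle.
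A solved position keeps its correct letter.
In both cases the player knows the outcome of the scheduled test.
Since the $m_j$ are known, the player sees when a letter finishes.
The strategy wins by round $D$, and hence
\begin{equation}\label{eq:TD}
\E T_\mm\leq\E D.
\end{equation}
Let $A_j(t)$ be the set of points that have not tested $j$ by the end of round $t$.

\begin{lem}[Independent thresholds]\label{lem:threshold}
The joint law of the finishing rounds is unchanged if each letter $j$ is instead declared finished in the first round $t\geq1$ with $|A_j(t)|\leq U_j$.
Here $U_1,\ldots,U_n$ are independent of the auxiliary randomness.
\end{lem}
\begin{proof}
Fix the auxiliary randomness and a candidate vector $(d_1,\ldots,d_n)$ of finishing rounds.
Running the schedule with this history gives deterministic decreasing sets $A_j(t)$.
By induction on the round, the history occurs exactly when, for every $j$, some mark of letter $j$ lies in $A_j(d_j-1)$ and none lies in $A_j(d_j)$.
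This has probability
\[
\prod_{j=1}^n\Bigl((1-|A_j(d_j)|)^{m_j}-(1-|A_j(d_j-1)|)^{m_j}\Bigr).
\]
Under the threshold rule, the history occurs exactly when $|A_j(d_j)|\leq U_j<|A_j(d_j-1)|$ for all $j$, up to a null event.
The two probabilities agree.
\end{proof}

We use the threshold rule throughout this section and the next.

\subsection{The random order schedule}
Consider a class of $b$ letters with $m\leq m_j\leq2m$, where $m\geq1$.
Divide $[0,1)$ into $b!$ equal intervals, one for each ordering of the class.
The \emph{list} of a point consists of the unfinished letters that it has not tested, in its own order.
In each round, every point with a nonempty list tests its first entry.
Until Section~\ref{ssec:meanproof}, the symbols $D$ and $Y$ refer to this class alone.
Clearly $D\leq b$.

\begin{prop}\label{prop:class}
The random order schedule satisfies $\E D\leq\E Y+C\log(2b)$.
\end{prop}

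Fix the thresholds and order them as $U_{(1)}<\cdots<U_{(b)}$.
Let $Q(u):=\#\{j:U_j<u\}$.
Regard the list as a random object by choosing $x$ uniformly.
A round begins with a \emph{test step}, which deletes the first entry of each nonempty list.
It ends with \emph{removal steps}, which delete the newly finished letters one at a time, in decreasing order of threshold.
After each step, the law of the list is invariant under permutations of the letters not yet removed.
In particular, these letters have a common untested length $\rho$.
If $k\geq1$ letters remain and $\ell$ is the length of the list, then
\[
\rho=\av y,\qquad\text{where }y:=\ell/k.
\]
A removal does not change $\rho$.
The letter removed from among $k$ letters has threshold $U_{(k)}\geq\rho$.
Given $\ell$, it belongs to the list with probability $y$.

Write $k_t,\rho_t,\ell_t,y_t$ for the values after round $t$.
In the last round, $\rho_D$ is the value after the test step.
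Let $q_t:=|\{\ell_t=0\}|$ be the length of the idle set.
For $0\leq t<D$,
\begin{equation}\label{eq:dynamics}
k_t=Q(\rho_t),\qquad k_t(\rho_t-\rho_{t+1})=1-q_t.
\end{equation}
A letter $j$ that finishes in round $t+1$ has been tested on a set of length $1-\rho_{t+1}\leq B_j+1/k_t$.
The total tested length is $\sum_{t<D}(1-q_t)$.
Since $\sum_{t<D}(k_t-k_{t+1})/k_t\leq\sum_{k\leq b}1/k$, we obtain
\begin{equation}\label{eq:work}
D\leq Y+1+\log b+\sum_{t<D}q_t.
\end{equation}

\subsection{Concentration of the list lengths}

\begin{lem}\label{lem:mgf}
Let $v:=\sum_{k=2}^bU_{(k)}/(k-1)^2$.
For $t<D$ and $|\theta|\leq k_t/8$,
\[
\av{e^{\theta(y_t-\rho_t)}}\leq e^{4v\theta^2}.
\]
\end{lem}
\begin{proof}
We follow $\psi(\theta):=\log\av{e^{\theta(y-\rho)}}$ through the steps.
Initially it is zero.

A test step replaces $y$ by $y'=(y-1/k)_+$.
Both $y'$ and $y''=y-y'$ are nondecreasing functions of $y$.
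Chebyshev's association inequality and Jensen's inequality give, for every real $\theta$,
\[
\av{e^{\theta(y-\av y)}}\geq\av{e^{\theta(y'-\av{y'})}}\,\av{e^{\theta(y''-\av{y''})}}\geq\av{e^{\theta(y'-\av{y'})}}.
\]
So a test step does not increase $\psi$.

A removal from among $k\geq2$ letters adds $(y-\xi)/(k-1)$ to $y$, where $\xi$ is conditionally Bernoulli with mean $y$.
For $|a|\leq1$, the conditional mean of $e^{a(\xi-y)}$ is at most $e^{y(e^a-1-a)}\leq e^{ya^2}$.
Hence, for $|\theta|\leq k-1$,
\[
\psi_{\mathrm{new}}(\theta)\leq\psi_{\mathrm{old}}\Bigl(\theta+\frac{\theta^2}{(k-1)^2}\Bigr)+\frac{\theta^2U_{(k)}}{(k-1)^2}.
\]
Iterate backward from round $t$, over $k=k_t+1,\ldots,b$.
By induction, the argument of $\psi$ stays at most $2|\theta|$ in absolute value.
Indeed, its total change is at most $4\theta^2\sum_{i\geq k_t}i^{-2}\leq8\theta^2/k_t\leq|\theta|$.
Every application is thus valid, and the added terms sum to at most $4v\theta^2$.
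\end{proof}

\begin{lem}\label{lem:regular}
Suppose that $m\leq b$ and $b$ is sufficiently large.
Put $\kappa:=bm$ and $h:=(C_1\log b/\kappa)^{1/2}$, with a suitable absolute constant $C_1\geq1$.
With probability at least $1-Cb^{-2}$,
\[
Q(u)\leq C(\kappa u+\log b)\text{ for all }u\geq0,\qquad U_{(1)}\geq b^{-4},\qquad v\leq h^2,\qquad Q(h)\geq8/h.
\]
\end{lem}
\begin{proof}
Since $\pr(U_j<u)\leq2mu$, we have $\pr(Q(u)\geq k)\leq(2e\kappa u/k)^k$.
Take $u=k/(2e^3\kappa)$ and sum over $k\geq\log b$.
Except with probability $Cb^{-2}$, this gives $U_{(k)}\geq k/(2e^3\kappa)$ for all such $k$, which implies the first assertion.
The second fails with probability at most $2\kappa b^{-4}\leq2b^{-2}$.

For $u\leq1/m$, we have $\pr(U_j<u)\geq1-e^{-mu}\geq mu/2$.
Thus $\E Q(4k/\kappa)\geq2k$ for $k\leq b/4$, and Chernoff's inequality gives $\pr(Q(4k/\kappa)<k)\leq e^{-k/4}$.
Also $\pr(U_j>u)\leq e^{-mu}$.
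Except with probability $Cb^{-2}$, it follows that
\[
U_{(k)}<4k/\kappa\quad\text{for }8\log b\leq k\leq b/4,\qquad U_{(b)}\leq3(\log b)/m.
\]
Each of the ranges $k<8\log b$, $8\log b\leq k\leq b/4$ and $k>b/4$ then contributes at most $C(\log b)/\kappa$ to $v$.
This determines $C_1$.

Finally, take $k=\lfloor\min(\kappa h,b)/4\rfloor$.
It exceeds $8\log b$ because $\kappa h\geq\sqrt b$, so $Q(h)\geq k$.
Since $\kappa h^2\geq\log b$ and $bh\geq\sqrt{\log b}$, we have $kh\geq8$ for large $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:class}]
If $m>b$, then $\E Y\geq b-1$ and the bound $D\leq b$ suffices.
It also suffices for bounded $b$, and on the exceptional event in Lemma~\ref{lem:regular}.
We may therefore assume the conclusions of that lemma, together with $5h\leq1$ and $h\log b\leq1$.
By~\eqref{eq:work}, it is enough to show that $\sum_{t<D}q_t\leq C\log b$.

While $\rho_t\geq h$, we have $k_t\geq8/h$ and $\rho_{t+1}\geq\rho_t-h/8$.
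So the first round $\tau$ with $\rho_\tau<5h$ satisfies $\rho_\tau\geq4h$ and $\tau<D$.
Lemma~\ref{lem:mgf} with $\theta=\pm1/h$ gives
\begin{equation}\label{eq:twosided}
\av{e^{\pm(y_t-\rho_t)/h}}\leq e^4,\qquad t\leq\tau.
\end{equation}

\smallskip\noindent\textbf{Before $\tau$.}
Here~\eqref{eq:twosided} gives $q_t\leq e^{4-\rho_t/h}\leq1/2$.
Also $k_t\leq C\kappa\rho_t$, since $\kappa h\geq\log b$.
The function $ue^{-u/h}$ decreases for $u\geq h$.
By~\eqref{eq:dynamics},
\[
\sum_{t<\tau}q_t\leq2\sum_{t<\tau}q_tk_t(\rho_t-\rho_{t+1})\leq C\kappa\int_0^\infty ue^{-u/h}\,du=C\kappa h^2\leq C\log b.
\]

\smallskip\noindent\textbf{After $\tau$.}
We bound the number of remaining rounds.
For $\tau\leq t<D$, define
\[
V_t:=\Bigl\langle\Bigl(1+\frac1{hk_t}\Bigr)^{\ell_t}\Bigr\rangle-1=\sum_{i\geq1}\Bigl\langle\binom{\ell_t}i\Bigr\rangle(hk_t)^{-i}.
\]
Then $V_t\geq\rho_t/h$, and $V_\tau\leq e^9$ by~\eqref{eq:twosided}.
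For $a\geq1$, we have $a^{(\ell-1)_+}-1\leq(a^\ell-1)/a$.
So a test step divides $V$ by at least $1+1/(hk_t)$.
A removal multiplies $\av{\binom\ell i}$ by $1-i/k\leq(1-1/k)^i$ for $i\leq k$, and hence does not increase $V$.
Consequently $V_t-V_{t+1}\geq V_t/(1+hk_t)$ for $\tau\leq t\leq D-2$.
Moreover,
\[
1+hk_t\leq1+Ch(\kappa\rho_t+\log b)\leq C(1+\kappa h^2V_t).
\]
Combining these bounds gives
\[
1\leq C\log(V_t/V_{t+1})+C\kappa h^2(V_t-V_{t+1}).
\]
Sum over $t$ and use $V_{D-1}\geq\rho_{D-1}>U_{(1)}\geq b^{-4}$.
We obtain $D-\tau\leq C\log b$, as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:mean}(a)}\label{ssec:meanproof}
The lower bounds follow from Theorem~\ref{thm:comparison}.
For the upper bound, test each letter with $m_j>n$ everywhere, in a round of its own.
The number of these rounds exceeds the contribution of these letters to $\mu$ by at most one.
Divide the other letters into at most $\log_2(2n)$ classes $2^i\leq m_j<2^{i+1}$.
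Run the random order schedule on one class after another.
Proposition~\ref{prop:class} and~\eqref{eq:TD} give the result.
If $\max_jm_j\leq2\min_jm_j$, treat all letters as one class.\qed

\section{Balanced Schedules and Proof of Theorem~\ref{thm:mean}(b)}\label{sec:balanced}

In this section $\sigma\leq n^{0.01}$ and $n$ is sufficiently large.
We prove the following statement.

\begin{prop}\label{prop:balanced}
There is a schedule with $D\leq2n$ such that, with probability at least $1-Cn^{-2}$,
\[
D\leq\lceil Y+\delta\rceil,\qquad\text{where }\delta:=C\sigma n^{-0.02}\log n.
\]
\end{prop}

\subsection{Setup}
Put $w_j:=1/m_j$, and label the letters so that $w_1\geq\cdots\geq w_n$.
Since $\var B_j\geq w_j^2/12$,
\begin{equation}\label{eq:weights}
w_k\leq4\sigma/\sqrt k,\qquad\sum_{j\in G}w_j\leq4\sigma\sqrt{\#G}\quad\text{for every }G\subset[n].
\end{equation}
Define
\[
K:=\lceil3\log n\rceil,\qquad n_0:=\lceil n^{0.3}\rceil,\qquad n_2:=n-\lceil n^{0.48}\rceil.
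\]
Let $n_1$ be the least $k\in(n_0,n_2]$ with $\sum_{n_0<j\leq k}w_j\geq n^{0.27}$.
If there is none, let $n_1=n_2$.
By~\eqref{eq:weights},
\begin{equation}\label{eq:light}
\sum_{j\leq n_1}w_j\leq2n^{0.27},\qquad Kw_j<1\quad\text{for }j>n_0.
\end{equation}
Call letter $j$ \emph{good} if $U_j\geq w_j/2$.
With probability at least $1-Cn^{-2}$, the following events hold.
\begin{enumerate}[label=\textup{(E\arabic*)},leftmargin=3.5em]
\item $U_j<Kw_j$ for every $j$.
\item For each $n_0\leq k\leq n$, at least $k/8$ letters in $(k/2,k]$ are good.
\item If $n_1<n_2$, then $\sum_{n_0<j\leq n_1}U_j\geq n^{0.27}/4$.
\end{enumerate}
For (E1), use $\pr(U_j\geq Kw_j)\leq e^{-K}$.
For (E2), each letter is good with probability at least $1/2$, and Chernoff's inequality applies.
For (E3), use $\E U_j\geq w_j/2$ and Bernstein's inequality, with total variance at most $n^{0.02}$.

When we stop testing a finished letter, its untested set is its \emph{skipped set}.
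For a set $G$ of letters, let $f_G(x)$ count those whose skipped set contains $x$.

\subsection{Testing a batch of letters}
A \emph{batch} is a set $G\subset(n_0,n]$ of letters, together with a \emph{slot} $J_j\subset[0,1)$ of length $Kw_j$ for each $j\in G$.
Split $G$ into $G_1$ and $G_2$, where $G_2$ consists of its last $\min(\#G,\lceil n^{0.7}\rceil)$ letters.
Put $L_1:=\lceil n^{0.6}\rceil$ and $L_2:=\lceil n^{0.4}\rceil$.
A \emph{cutting} partitions the slot of each $j\in G_i$ into pieces $J_{j,1},\ldots,J_{j,L_i}$ of equal length.
It is \emph{admissible} if, for each $i$ and $t$, no point lies in more than $K^2$ of the pieces $J_{j,t}$ with $j\in G_i$.

\begin{lem}\label{lem:batch}
Assume \textup{(E1)}.
A batch with an admissible cutting can be finished in at most
\[
\#G-\min f_G+n^{0.41}
\]
rounds.
The skipped set of $j\in G_i$ consists of the last pieces of $J_j$.
Its length is $U_j$ rounded down to a multiple of $Kw_j/L_i$.
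The total rounding loss in the batch is at most $CK\sigma n^{-0.05}$.
\end{lem}
\begin{proof}
Call a test of $j$ outside $J_j$ an \emph{outer test}.
Once all outer tests for $G_i$ are complete, its \emph{inner search} runs in $L_i$ steps of $K^2$ rounds each.
In step $t$, every letter $j\in G_i$ that is unfinished at the start of the step is tested on all of $J_{j,t}$.
Admissibility makes this possible.
The threshold rule gives the stated skipped sets.
By~\eqref{eq:weights}, the rounding loss is at most $CK\sigma(n^{0.5-0.6}+n^{0.35-0.4})$.
Admissibility also gives $f_{G_i}\leq K^2L_i$.

Suppose that $G_1$ is nonempty.
Perform its outer tests in the first $\#G_1$ rounds, and then its inner search.
Whenever a point has no test for $G_1$, it performs an outer test for $G_2$, if any remain.
The point $x$ has at most $\#G-f_{G_1}(x)$ tests of these kinds.
It is never idle while an outer test for $G_2$ remains.
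All these tests are therefore complete by round
\[
\max\{\#G_1+K^2L_1,\ \#G-\min f_{G_1}\}=\#G-\min f_{G_1}.
\]
The equality holds because $\#G_2\geq2K^2L_1$.
If $G_1$ is empty, the bound on the right is immediate.
Now perform the inner search for $G_2$.
Since $\min f_G\leq\min f_{G_1}+K^2L_2$, the total time is at most $\#G-\min f_G+2K^2L_2$.
\end{proof}

We use two sources of admissible cuttings.

\begin{lem}\label{lem:latin}
If every point lies in at most $L_2$ slots, then the batch has an admissible cutting.
\end{lem}
\begin{proof}
Fix $i$ and an atom of the partition generated by the slots of $G_i$.
Give the letters whose slots contain this atom distinct numbers $c_j$ modulo $L_i$.
Divide the atom into $L_i$ parts of equal length, indexed by $a$ modulo $L_i$.
Put part $a$ in the piece $J_{j,t}$ with $t\equiv a+c_j$.
The pieces of each slot have equal length, and pieces with the same index $t$ are disjoint.
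\end{proof}

\begin{lem}\label{lem:arcs}
Place at most $n$ arcs on the circle $[0,1)$, with prescribed lengths and independent uniform left endpoints.
Let $\Lambda$ be their total length.
With probability at least $1-n^{-3}$, the number of arcs covering each point differs from $\Lambda$ by at most $C(\sqrt{\Lambda\log n}+\log n)$.
\end{lem}
\begin{proof}
The arcs are half-open, so the covering number takes each of its values at an endpoint of some arc.
Condition on one arc.
The number of other arcs covering one of its endpoints is a sum of independent Bernoulli variables, with mean in $[\Lambda-1,\Lambda]$.
Apply Bernstein's inequality and a union bound over the endpoints.
\end{proof}

\subsection{Leveling the skipped sets}\label{ssec:level}
For real $z\geq0$ and $x\in[0,1)$, define
\[
F_z(x):=\#\{i\in\mathbb Z_{\geq0}:x+i<z\}.
\]
This is the covering number when $[0,z)$ is wrapped around the circle.
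It satisfies $\av{F_z}=z$, $\lfloor z\rfloor\leq F_z\leq\lceil z\rceil$ and $F_{z+1}=F_z+1$.

Let $f$ be a step function with nonnegative integer values.
A number $z$ is a \emph{ceiling} for $f$ if $f\leq F_z$.
The corresponding \emph{holes} are the points with $f<F_z$, and the \emph{deficit} is $z-\av f$.
The sets $\{f<F_\theta\}=\{x:x+f(x)<\theta\}$ increase with $\theta$.
Their length grows continuously from zero to one.
For $u\in[0,1]$, take the least $\theta\geq0$ for which the length is $u$.
We call that set the \emph{lowest set of length $u$}.
To \emph{raise $f$ by $u$} means to add the indicator of this set and to replace $z$ by $\max(z,\theta)$.
The new number is clearly a ceiling for the new function.

\begin{lem}\label{lem:raise}
Suppose that $f$, with ceiling $z$, is raised by $u$.
\begin{parts}
\item The new ceiling is at most $\max\{z,\av f+u(1+\max f)\}$.
\item No new holes appear, and the deficit does not increase. Hence the ceiling grows by at most $u$.
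\item Either the deficit falls by $u$, or $f$ increases at every hole.
\end{parts}
\end{lem}
\begin{proof}
Minimality gives $\theta\leq1+\max f$ and $\theta\leq z+1$.
Outside the lowest set, $F_\theta\leq f$.
On it, $F_\theta\leq1+\max f$.
Integration proves (a).

If $\theta\leq z$, the ceiling is unchanged and the deficit falls by $u$.
Suppose that $\theta>z$.
Then every hole lies in the lowest set, and $F_z\leq F_\theta\leq F_z+1$.
Away from the holes, $f=F_z$ and the new function equals $F_\theta$.
At a hole, $F_\theta-(f+1)\leq F_z-f$.
This proves (b) and (c).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:balanced}}
The letters in $[n_2]$ are treated in three consecutive stages.
The other letters are \emph{fillers}.
Each point tests a new filler in every round in which it would otherwise be idle, until it has tested them all.
If the construction cannot proceed, or has not ended by round $n$, we test the $n$ letters everywhere, one per round.
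Thus $D\leq2n$ always.
Below we assume (E1)--(E3).

\smallskip\noindent\textbf{Stage 1: the letters in $(n_1,n_2]$.}
These letters form one batch.
Their slots are arcs with independent uniform left endpoints.
Cut each slot into consecutive arcs, numbered from right to left.
For fixed $i$ and $t$, the pieces $J_{j,t}$ with $j\in G_i$ have total length at most one, by~\eqref{eq:weights}.
Lemma~\ref{lem:arcs} shows that the cutting is admissible, except with probability $n^{-2}$.

Apply Lemma~\ref{lem:batch}.
The skipped sets are arcs with the same left endpoints as the slots.
Their lengths depend only on the thresholds and sum to at most $4Kn^{0.51}$.
Apply Lemma~\ref{lem:arcs} conditionally on the thresholds.
Except with probability $n^{-3}$, the maximum and minimum of their covering number differ by at most $n^{0.26}$.
We assume that neither exception occurs.

Let $q$ be that minimum.
From now on, $q+f(x)$ denotes the number of skipped sets obtained so far that contain $x$.
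We start with the ceiling $z_0:=\max f\leq n^{0.26}$.
If $n_1=n_2$, this stage is empty and $q=z_0=0$.

\smallskip\noindent\textbf{Stage 2: the letters in $(n_0,n_1]$.}
Suppose that the letters in $[k]$ remain, with $k>n_0$.
The next batch is $(k',k]$, where
\[
k':=\max\{n_0,\ k-\lfloor k/K^2\rfloor\}.
\]
There are at most $CK^3$ batches in this stage.
Take a copy of $f$ and raise it successively by $Kw_j$ for $j\in(k',k]$.
The lowest set used for $j$ is its slot.
Skipped sets lie inside slots, so the final ceiling of the copy is a ceiling for $f$ after the batch.
We keep this ceiling.

In Stages 2 and 3, letter $j$ increases the ceiling by at most $Kw_j$, by Lemma~\ref{lem:raise}(b).
By~\eqref{eq:light}, every ceiling $z$ is at most $n^{0.26}+2Kn^{0.27}$.
Hence
\begin{equation}\label{eq:height}
1+\max f\leq z+2\leq n^{0.28}
\end{equation}
throughout, both for $f$ and for its copies.
In particular, no point lies in more than $n^{0.28}$ slots of a batch.
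We can thus finish each batch by Lemmas~\ref{lem:latin} and~\ref{lem:batch}.

We claim that, at the end of this stage,
\begin{equation}\label{eq:deficit}
z-\av f\leq8n_0w_{n_0}/K.
\end{equation}
Let $a$ be the value of $\av f$ just before the batch $(k',k]$.
Each of its slots has length at most $Kw_{k'}$, and their total length is at most $kw_{k'}/K$.
By Lemma~\ref{lem:raise}(a) and~\eqref{eq:height}, the batch either leaves the ceiling unchanged or makes it at most
\begin{equation}\label{eq:newceiling}
a+kw_{k'}/K+Kw_{k'}n^{0.28}\leq a+4k'w_{k'}/K.
\end{equation}
So the final ceiling equals $z_0$, or is bounded by~\eqref{eq:newceiling} for some batch.

Letter $j$ adds at least $U_j-w_j/16$ to $\av f$.
If $z_0>0$, then $n_1<n_2$, and (E3) and~\eqref{eq:light} show that the stage adds at least $n^{0.27}/8>z_0$.
Thus $z_0$ is at most the final value of $\av f$.
For a batch with $k'\geq2n_0$, the letters in $(k'/2,k']$ come later in this stage.
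By (E2), they add at least $(k'/8)(w_{k'}/4)$.
So~\eqref{eq:newceiling} is again at most the final value of $\av f$.
For a batch with $n_0\leq k'<2n_0$, the bound~\eqref{eq:newceiling} is at most $a+8n_0w_{n_0}/K$.
This proves~\eqref{eq:deficit}.

\smallskip\noindent\textbf{Stage 3: the letters in $[n_0]$.}
Treat these letters one at a time.
Put $L_3:=\lceil n^{0.17}\rceil$ and $u_j:=\min(1,Kw_j)$.
In one round, test $j$ outside the lowest set of length $u_j$.
In each later round, shrink its untested set to the lowest set whose length is smaller by $u_j/L_3$.
Stop when $j$ finishes, and then update $f$.
This takes at most $L_3+1$ rounds.
It raises $f$ by $U_j$ rounded down to a multiple of $u_j/L_3$.

Suppose that a hole remains at the end.
By Lemma~\ref{lem:raise}(b), it was a hole throughout this stage.
By~\eqref{eq:height}, at most $n^{0.28}$ letters increased $f$ there.
By Lemma~\ref{lem:raise}(c), every other good letter lowered the deficit by at least $w_{n_0}/4$.
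The deficit never increases in this stage.
Now (E2) and~\eqref{eq:deficit} give
\[
n_0/8\leq n^{0.28}+32n_0/K,
\]
which is false for large $n$.
Hence $f=F_z$ at the end, and the skipped sets have total length $q+z$.

\smallskip\noindent\textbf{The number of rounds.}
By Lemma~\ref{lem:batch} and~\eqref{eq:height}, the three stages end by round
\[
n_2-q+CK^3n^{0.41}+n_0L_3\leq n_2-q+Cn^{0.47}\leq n-q-z.
\]
Including the fillers, the point $x$ makes $n-q-F_z(x)\leq n-q-\lfloor z\rfloor$ tests.
If it still has a filler to test after the three stages, then it has never been idle.
Therefore
\[
D\leq n-q-\lfloor z\rfloor=\Bigl\lceil Y+\sum_{j=1}^nU_j-(q+z)\Bigr\rceil.
\]
The difference $\sum_jU_j-(q+z)$ is the sum of the filler thresholds and the rounding losses.
By (E1) and~\eqref{eq:weights}, the fillers contribute at most $CK\sigma n^{0.48-0.5}$.
The batches contribute at most $CK^4\sigma n^{-0.05}$.
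Stage 3 contributes at most $CK\sigma n^{0.15-0.17}$.
The total is at most $\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:mean}(b)}
Bounded $n$ is covered by increasing $C$.
By~\eqref{eq:density}, we have $\sum_{r\in\mathbb Z}\varphi(r-x)\leq1+2/\sigma$ for every $x$.
Hence
\[
\E\lceil Y+\delta\rceil-\E\lceil Y\rceil=\sum_{r\in\mathbb Z}\pr(r-\delta<Y\leq r)\leq\delta(1+2/\sigma)\leq Cn^{-0.01}\log n.
\]
The exceptional event in Proposition~\ref{prop:balanced} adds at most $C/n$ to $\E D$.
Now use~\eqref{eq:TD}.\qed

\section{Limit Laws and the Complete Dictionary}\label{sec:limits}

\subsection{Proof of Theorem~\ref{thm:law}}
For $r\in\mathbb Z$, let $g(r):=\pr(Y\leq r)-\pr(T_\mm\leq r)$.
Theorem~\ref{thm:comparison} gives $g\geq0$, and
\[
\sum_rg(r)=\E T_\mm-\E\lceil Y\rceil.
\]
If $\sigma\leq n^{1/100}$, Theorem~\ref{thm:mean}(b) bounds each term by $Cn^{-1/200}$.
Otherwise,~\eqref{eq:density} gives $g(r-i)\geq g(r)-i/\sigma$ for $i\geq0$.
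By Theorem~\ref{thm:mean}(a),
\[
\frac\sigma2\,g(r)^2\leq\sum_{i\geq0}\bigl(g(r)-i/\sigma\bigr)_+\leq C\log^2(2n).
\]
Thus $g(r)\leq Cn^{-1/200}\log(2n)\leq Cn^{-1/250}$.

If $\sigma\to\infty$, then $n\to\infty$.
The $B_j$ are bounded, so Lindeberg's theorem gives $(Y-\mu)/\sigma\Rightarrow\mathrm N(0,1)$.
Rounding changes this variable by at most $1/\sigma$.\qed

\subsection{Proof of Corollary~\ref{cor:equal}}
We have $\E U_1^3\leq6/m^3$ and $\var U_1\geq1/(12m^2)$.
The Berry--Esseen error for $Y$ is therefore at most $C/\sqrt n$, uniformly in $m$.
Theorem~\ref{thm:law} gives~\eqref{eq:equal}.
Since $\sqrt{n/12}\leq m\sigma\leq\sqrt n$, we have $\sigma\to\infty$ in (a) and $\sigma\to0$ in (b).
In (c), $(n-1-\mu)/\sigma=(n-m-1)/((m+1)\sigma)\to-x$.\qed

\subsection{Proof of Theorem~\ref{thm:dict}}
Let $\mathbf M=(M_1,\ldots,M_n)$ be the composition of the secret.
Given $\mathbf M$, define $Y_{\mathbf M}$ as before, with $B_j=0$ if $M_j=0$.
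Each $M_j$ is binomial with parameters $N$ and $1/n$, so
\[
\E Y_{\mathbf M}=n-n\,\E\frac1{M_1+1}=n-n\int_0^1(1-u/n)^N\,du=\mu_{n,N}.
\]

\smallskip\noindent\textbf{The mean.}
Given $\mathbf M$, the secret is a uniform arrangement.
The colors are then determined by the guess and its correct positions.
Theorem~\ref{thm:comparison}, applied to the letters that occur, shows that $W_{n,N}$ stochastically dominates $Y_{\mathbf M}$.

For the upper bound, the player first learns $\mathbf M$.
If a guess has $g$ copies of $j$, exactly $\min(g,M_j)$ of them are green or yellow.
Suppose that $k\geq2$ multiplicities are unknown, and take $g=\lceil2N/k\rceil\leq N$.
Include each of these letters at least $g$ times in some guess.
One guess holds $\lfloor N/g\rfloor\geq N/(2g)$ of them, so this takes at most $1+2gk/N\leq5+2k/N$ guesses.
It reveals every multiplicity below $g$.
At most $N/g\leq k/2$ remain unknown.
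A single unknown multiplicity is determined by $N$.
Hence $\mathbf M$ is known after at most $5\log_2n+4n/N$ guesses.
Theorem~\ref{thm:mean}(a) now gives the bound on the mean.

\smallskip\noindent\textbf{The fluctuations.}
Let $\lambda_n:=N/n\to\lambda$.
Couple the variables so that $W_{n,N}\geq Y_{\mathbf M}$.
Their difference has mean $O(\log^2n)$, so it suffices to treat $Y_{\mathbf M}$.
With independent uniform marks, $n-Y_{\mathbf M}$ has the law of the sum of the smallest marks of the letters, where an absent letter contributes one.

We use the classical Poisson embedding~\cite{Hol86}.
Take $n$ independent Poisson processes of rate one.
Let $E_j$ be the first arrival of process $j$, and let $P_j$ be its number of arrivals by time $\lambda_n$.
Let $\Gamma$ be the time of arrival number $N+1$ in the superposition.
The first $N$ arrival times, divided by $\Gamma$, are uniform order statistics with independent uniform labels.
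Hence
\[
n-Y_{\mathbf M}\overset d=H(\Gamma),\qquad H(t):=\sum_{j=1}^n\min(E_j/t,1).
\]
We have $\Gamma-\lambda_n=O_\pr(n^{-1/2})$.
On a window of this size around $\lambda_n$, the centered superposition varies by $o_\pr(\sqrt n)$, by Kolmogorov's maximal inequality.
Thus
\[
n(\Gamma-\lambda_n)=-\sum_{j=1}^n(P_j-\lambda_n)+o_\pr(\sqrt n).
\]
The function $H$ is locally Lipschitz, with $H'(t)=-t^{-2}\sum_jE_j\mathbf 1_{\{E_j<t\}}$ almost everywhere.
The sum is monotone in $t$.
By the law of large numbers, $H'/n\to-a/\lambda^2$ in probability, uniformly between $\lambda_n$ and $\Gamma$, where $a:=1-(1+\lambda)e^{-\lambda}$.
Writing $X_j:=\min(E_j/\lambda_n,1)$, we obtain
\[
H(\Gamma)=\sum_{j=1}^n\Bigl(X_j+\frac a{\lambda^2}(P_j-\lambda_n)\Bigr)+o_\pr(\sqrt n).
\]
The summands are independent and identically distributed, with bounded third absolute moments.
Their total mean is $n(1-e^{-\lambda_n})/\lambda_n=n-\mu_{n,N}+O(1)$.
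From $X_1=\int_0^1\mathbf 1_{\{E_1>\lambda_nu\}}\,du$, we compute
\[
\var X_1\to\frac{1-2\lambda e^{-\lambda}-e^{-2\lambda}}{\lambda^2},\qquad
\cov(X_1,P_1)\to-\int_0^1\lambda ue^{-\lambda u}\,du=-\frac a\lambda.
\]
Also $\var P_1\to\lambda$.
The variance of one summand therefore tends to $s_\lambda^2$.
Lyapunov's theorem completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{Ber75} D.~N. Bernstein. The number of roots of a system of equations. \emph{Funct. Anal. Appl.}, 9:183--185, 1975.
\bibitem{BLM13} S.~Boucheron, G.~Lugosi, and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{DM26} P.~S. Dey and J.~M. Manthripragada. Limit theorems for the complete feedback card guessing game. arXiv preprint, October 2026.
\bibitem{Hiv26} A.~Hiveley. Experimenting with Permutation Wordle. \emph{J. Integer Seq.}, 29, Article 26.1.7, 2026.
\bibitem{Hol86} L.~Holst. On birthday, collectors', occupancy and other classical urn problems. \emph{Internat. Statist. Rev.}, 54:15--27, 1986.
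\bibitem{KS24} S.~Kutin and L.~Smithline. Permutation Wordle. arXiv:2408.00903, 2024.
\bibitem{KSV26} S.~Kutin, L.~Smithline, and V.~Vatter. Permutation Wordle. arXiv:2609.01874, 2026.
\bibitem{LZ22} R.~Li and S.~Zhu. Playing Mastermind with Wordle-like feedback. arXiv:2209.13147, 2022.
\bibitem{LS22} D.~Lokshtanov and B.~Subercaseaux. Wordle is NP-hard. arXiv:2203.16713, 2022.
\bibitem{LV07} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms}, 30:307--358, 2007.
\bibitem{MS24} A.~Martinsson and P.~Su. Mastermind with a linear number of queries. \emph{Combin. Probab. Comput.}, 33:143--156, 2024.
\bibitem{McN59} R.~McNaughton. Scheduling with deadlines and loss functions. \emph{Management Sci.}, 6:1--12, 1959.
\bibitem{Rys57} H.~J. Ryser. Combinatorial properties of matrices of zeros and ones. \emph{Canad. J. Math.}, 9:371--377, 1957.
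\bibitem{Sch14} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.
\bibitem{Smi26} L.~Smithline. Max-degree filtration, Koszul complexes, and Multicolor Permutation Wordle. arXiv:2611.33113, 2026.
\bibitem{Sta77} R.~P. Stanley. Eulerian partitions of a unit hypercube. In \emph{Higher Combinatorics}, page 49. Reidel, 1977.
\end{thebibliography}
\end{document}
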